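# A short proof of the Jiang–Li limit theorem for Sylvester rank functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Li proved that a Sylvester matrix rank function extends canonically to every amenable normal extension that preserves it: the normalized ranks on Følner modules converge to their infimum. We prove this directly from the rank axioms. One block-matrix identity shows that rank is submodular. After a suitable multiple of the dimension is subtracted, plain subadditivity finishes the proof. The same device gives an error bound that is uniform in the rank function. Hence the extension depends continuously on the rank function, which Jiang and Li proved under a quasitiling hypothesis and left open in general.

## 1. Setting and results

### Definitions

A *Sylvester matrix rank function* on a unital ring $R$ is a nonnegative real function $\operatorname{rk}$ on rectangular matrices over $R$ such that:

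- **(R1)** $\operatorname{rk}(0)=0$ and $\operatorname{rk}(1)=1$.
- **(R2)** $\operatorname{rk}(PQ)\le\min(\operatorname{rk}P,\operatorname{rk}Q)$.
- **(R3)** $\operatorname{rk}\begin{pmatrix}P&0\\0&Q\end{pmatrix}=\operatorname{rk}P+\operatorname{rk}Q$.
- **(R4)** $\operatorname{rk}\begin{pmatrix}P&C\\0&Q\end{pmatrix}\ge\operatorname{rk}P+\operatorname{rk}Q$.

Fix such a function. By (R1)–(R3), all bases of a finitely generated free left $R$-module $X$ have the same size, which we denote by $|X|$.

Let $S\supseteq R$ be a ring with the same identity, and let $\mathcal F$ be a family of finitely generated free left $R$-submodules of $S$. Put $\hat{\mathcal F}=\mathcal F\setminus\{0\}$. Let $\mathcal U\ni1$ be a multiplicatively closed set of non-zero-divisors $g\in S\setminus\{0\}$ with $gR=Rg$. Each such $g$ determines an automorphism $\sigma_g$ of $R$ by $ga=\sigma_g(a)g$. We assume:

- **(F1)** $\mathcal F$ is closed under finite sums and intersections, and every finite subset of $S$ lies in a member of $\mathcal F$.
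- **(F2)** If $X\subseteq Z$ are in $\mathcal F$, then $Z=X\oplus X'$ for some $X'\in\mathcal F$.
- **(F3)** Every member of $\mathcal F$ has a basis in $\mathcal U$, and $Rg\in\mathcal F$ for all $g\in\mathcal U$.
- **(F4)** For every finite $E\subseteq S$ and $\delta>0$ there are $W,Z\in\hat{\mathcal F}$ with $W+WE\subseteq Z$ and $|Z|\le(1+\delta)|W|$.
- **(F5)** $\operatorname{rk}\circ\,\sigma_g=\operatorname{rk}$ for all $g\in\mathcal U$.

A product of sets means the set of finite sums of products. Every *right amenable normal extension preserving* $\operatorname{rk}$ satisfies these conditions by definition [JL, Definitions 3.1 and 5.1]. That definition has one further condition, 5.1(iii), which we do not need.

Let $W,V\in\hat{\mathcal F}$ have bases $(g_i)$ and $(v_j)$ in $\mathcal U$. Then $g_iV$ has basis $(g_iv_j)_j$ and $Wv_j$ has basis $(g_iv_j)_i$, so both lie in $\mathcal F$. Since $Wv_1\subseteq WV$, we get

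$$
WV=\sum_{i=1}^{|W|}g_iV\in\mathcal F,\qquad |g_iV|=|V|,\qquad |W|\le|WV|\le|W+WV|. \tag{1}
$$

Call $W$ *$(V,\delta)$-invariant* if $|W+WV|\le(1+\delta)|W|$. By (F1) and (F4), the sets of $(V,\delta)$-invariant modules form a filter base on $\hat{\mathcal F}$. The notations $\lim_W$, $\limsup_W$ and $o(|W|)$ refer to this filter. This is the limit "as $W$ becomes more and more right invariant" of [JL, Definition 6.2].

For $A\in M_{n,m}(S)$ and $W\in\hat{\mathcal F}$, choose $Z\in\hat{\mathcal F}$ with $W^nA\subseteq Z^m$. Define $\operatorname{rk}_W(A)$ to be the rank of a matrix of the left $R$-linear map
$$W^n\to Z^m,\qquad x\mapsto xA.$$
We check in Section 2 that this is independent of the choices.

### Results

The main theorem is the following.

**Theorem A** ([JL, Theorem 1.1]). *For every $A\in M_{n,m}(S)$,*
$$
\lim_W\frac{\operatorname{rk}_W(A)}{|W|}=\inf_{V\in\hat{\mathcal F}}\frac{\operatorname{rk}_V(A)}{|V|}.
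$$
*The common value $\operatorname{rk}_{\mathcal F}(A)$ defines a Sylvester matrix rank function on $S$ that extends $\operatorname{rk}$.*

Our method also gives a matching lower bound.

**Theorem B.** *If $A\in M_{n,m}(S)$ and $V,Z\in\hat{\mathcal F}$ satisfy $V^nA\subseteq Z^m$, then*
$$
\frac{\operatorname{rk}_V(A)}{|Z|}\le\operatorname{rk}_{\mathcal F}(A)\le\frac{\operatorname{rk}_V(A)}{|V|}.
$$
*Consequently, on the space of rank functions satisfying (F5), the map $\operatorname{rk}\mapsto\operatorname{rk}_{\mathcal F}$ is affine and continuous for pointwise convergence.*

### Previous work

Ara, O'Meara and Perera [AOP] constructed the extension for crossed products by amenable groups as an ultralimit. Jaikin-Zapirain [JZ] treated algebraic field extensions and, for regular rank functions, simple transcendental extensions. For invariant submodular functions on finite subsets of an amenable group, the rule "limit equals infimum" is classical. It follows from Shearer's inequality by counting the translates that cover each point [DFR]. That count is not available for submodules.

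Theorem A is due to Jiang and Li, and theirs is the only proof I know in this generality. It has two parts.

First, they pass to Li's bivariant rank function on pairs of arbitrary modules. They use its existence, its submodularity and its behaviour under homomorphisms [L, Theorems 2.4 and 3.3, Propositions 3.19 and 3.20]. These are transferred to the present setting in [JL, Lemmas 4.1, 5.7 and 6.4].

Second, they prove a linear infimum rule [JL, Lemma 6.3]. They choose a module of least dimension whose normalized rank is below a threshold, and show that sums of its translates stay below the threshold. They then construct an interior of a Følner module by intersecting preimages, bound its codimension, and estimate the remainder.

They prove continuity by a separate tiling argument, assuming a "weak quasitiling property" [JL, Theorem 1.2], and state in their introduction that they could not settle the general case. More recently, Bachner [B] proved a linear tiling theorem for finitely generated amenable domains over a field.

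### What is new

1. Section 2 proves Theorem A without citing any result. One matrix identity replaces the bivariant theory.
2. The limit argument becomes the single estimate (6). It needs no minimal module, case distinction or interior. This is also why condition 5.1(iii) can be dropped.
3. Theorem B gives an explicit error bound and removes the quasitiling hypothesis from [JL, Theorem 1.2].

We retain from [JL] the use of submodularity on sums of translates. Subtracting an extremal multiple of the size from a submodular function is the idea behind Petridis's proof of Plünnecke's inequality [P]. Lemma 1 below is a special case of Li's submodularity result, proved here in the manner of Frobenius's rank inequality. For completeness, Section 4 gives a short version of the proof of the remaining headline result, [JL, Theorem 1.3].

## 2. Proof of Theorem A

### Rank is submodular

Let $M\subseteq S^m$ be a finitely generated left $R$-module. Choose $Z\in\hat{\mathcal F}$ with $M\subseteq Z^m$, and a basis of $Z^m$. Let $P$ be the matrix whose rows are the coordinates of finitely many generators of $M$, and put $r(M)=\operatorname{rk}P$.

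A matrix for a submodule of $M$ has the form $CP$. So by (R2), $r$ is monotone and independent of the generators. Changing the basis multiplies $P$ by an invertible matrix, and enlarging $Z$ adds zero columns by (F2). Neither changes the rank, so $r$ is well defined. In particular, so is $\operatorname{rk}_W(A)=r(W^nA)$.

Multiplying the generators and the basis on the left by $g\in\mathcal U$ replaces $P$ by $\sigma_g(P)$. Hence $r(gM)=r(M)$.

**Lemma 1.** *If $M,M',N\subseteq S^m$ are finitely generated left $R$-modules with $N\subseteq M\cap M'$, then*
$$r(M+M')+r(N)\le r(M)+r(M').$$

*Proof.* Let $P,P',Q$ be matrices for $M,M',N$ in a common basis, and write $Q=CP=C'P'$. Then
$$
\begin{pmatrix}I&0\\0&I\\C&-C'\end{pmatrix}
\begin{pmatrix}P&0\\0&P'\end{pmatrix}
\begin{pmatrix}I&I\\I&0\end{pmatrix}
=
\left(\begin{array}{c|c}P&P\\P'&0\\\hline 0&Q\end{array}\right).
$$
By (R2) and (R3), the left side has rank at most $r(M)+r(M')$. By (R4), the right side has rank at least $r(M+M')+r(N)$. ∎

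Fix $A\in M_{n,m}(S)$ and put $f(X)=r(X^nA)$ for $X\in\mathcal F$. Then $f$ is monotone, $0\le f(X)\le n|X|$, and $f(gX)=f(X)$ for $g\in\mathcal U$. By Lemma 1, $f$ is *submodular*:

$$
f(X+Y)+f(X\cap Y)\le f(X)+f(Y). \tag{2}
$$

The function $|\cdot|$ satisfies (2) with equality, because $Y=(X\cap Y)\oplus Y'$ implies $X+Y=X\oplus Y'$.

If $Z=X\oplus X'$ in $\mathcal F$, then (2) gives

$$
0\le f(Z)-f(X)\le f(X')\le n(|Z|-|X|). \tag{3}
$$

Apply this with $Z=W+WV$ and with $X=W$ and $X=WV$. By (1), for each fixed $V\in\hat{\mathcal F}$,

$$
|WV|=|W|+o(|W|),\qquad f(WV)=f(W)+o(|W|). \tag{4}
$$

### The limit is the infimum

Put $h=\limsup_W f(W)/|W|$. Fix an integer $d\ge1$ and set
$$
c=\inf_{0<|V|\le d}\frac{f(V)}{|V|},\qquad \psi(X)=f(X)-c|X|.
$$
The function $\psi$ is submodular, and it is nonnegative on members of $\mathcal F$ of dimension at most $d$. We may therefore discard the intersection term:

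$$
\psi(X+Y)\le\psi(X)+\psi(Y)\qquad\text{whenever }|Y|\le d. \tag{5}
$$

Let $0<|V|\le d$ and $W\in\hat{\mathcal F}$. By (1), $WV$ is a sum of $|W|$ translates $g_iV$, and each has $\psi(g_iV)=\psi(V)$. So (5) gives

$$
f(WV)-c|WV|\le|W|\,\psi(V). \tag{6}
$$

Divide by $|W|$ and take $\limsup_W$. By (4),
$$
h-c\le\psi(V)\le d\left(\frac{f(V)}{|V|}-c\right).
$$
The infimum of the right side over $0<|V|\le d$ is zero, so $h\le c$. Since $d$ was arbitrary,
$$
\limsup_W\frac{f(W)}{|W|}\le\inf_{V\in\hat{\mathcal F}}\frac{f(V)}{|V|}\le\liminf_W\frac{f(W)}{|W|}.
$$
This proves the limit formula.

### The limit is a rank function extending $\operatorname{rk}$

Passing from $A$ to the matrix of $x\mapsto xA$ preserves block form. Thus (R1), (R3) and (R4) hold for each $\operatorname{rk}_W/|W|$, and hence in the limit.

If the entries of $A$ lie in $K\in\hat{\mathcal F}$, then right multiplication by a product $AA'$ on $W^n$ factors through $(WK)^m$. Therefore
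$$\operatorname{rk}_W(AA')\le\min\big(\operatorname{rk}_W(A),\operatorname{rk}_{WK}(A')\big),$$
and (4) gives (R2) in the limit.

Finally, suppose $A$ has entries in $R$. In a basis $(g_i)\subseteq\mathcal U$ of $W$, its matrix is $\bigoplus_i\sigma_{g_i}(A)$. Hence $\operatorname{rk}_W(A)=|W|\operatorname{rk}(A)$. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

The upper bound is part of Theorem A. For the lower bound we apply the same argument to
$$
\gamma(X,Y)=f(X)+m|Y|-r(X^nA+Y^m),\qquad X,Y\in\mathcal F.
$$
When $R$ is a field, this is the dimension of $X^nA\cap Y^m$. In general it has the following properties.

**(a)** We have $\gamma(X,Y)\le\min(f(X),m|Y|)$, and $\gamma(X,Y)=f(X)$ if $X^nA\subseteq Y^m$. This holds because $r$ is monotone and $r(Y^m)=m|Y|$.

**(b)** We have $\gamma(gX,gY)=\gamma(X,Y)$ for $g\in\mathcal U$, by the invariance of $r$.

**(c)** If $X\subseteq X'$, then $\gamma(X,Y)\le\gamma(X',Y)$. This is Lemma 1 with
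$$M=(X')^nA,\qquad M'=X^nA+Y^m,\qquad N=X^nA.$$

**(d)** The function $Y\mapsto-\gamma(X,Y)$ is submodular. This follows from Lemma 1 with
$$M=X^nA+Y^m,\qquad M'=X^nA+(Y')^m,\qquad N=X^nA+(Y\cap Y')^m.$$

Let $V,Z$ be as in the theorem. Put $d=|Z|$ and
$$
c=\sup\left\{\frac{\gamma(X,Y)}{|Y|}:X,Y\in\hat{\mathcal F},\ |Y|\le d\right\},\qquad
\psi_X(Y)=c|Y|-\gamma(X,Y).
$$
By (a), $0\le f(V)/|Z|\le c\le m$. It therefore suffices to prove $c\le\operatorname{rk}_{\mathcal F}(A)$.

For $X\in\hat{\mathcal F}$, the function $\psi_X$ is submodular by (d), and nonnegative in dimensions at most $d$. So it satisfies (5). Take $X,Y,W\in\hat{\mathcal F}$ with $|Y|\le d$, and a basis $(g_i)\subseteq\mathcal U$ of $W$. Then
$$
c|W|-f(WX)\le\psi_{WX}(WY)\le\sum_i\psi_{WX}(g_iY)\le\sum_i\psi_{g_iX}(g_iY)=|W|\,\psi_X(Y).
$$
The first step uses (1) and (a). The other three use (5), (c) and (b), in that order.

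Divide by $|W|$ and apply (4) and Theorem A. This gives
$$
c-\operatorname{rk}_{\mathcal F}(A)\le\psi_X(Y)\le d\left(c-\frac{\gamma(X,Y)}{|Y|}\right).
$$
The infimum of the right side over these $X,Y$ is zero, which proves the lower bound.

For continuity, choose $K\in\hat{\mathcal F}$ containing the entries of $A$, and let $W$ be $(K,\delta)$-invariant. The two bounds with $V=W$ and $Z=WK$ give
$$
0\le\frac{\operatorname{rk}_W(A)}{|W|}-\operatorname{rk}_{\mathcal F}(A)\le\delta\operatorname{rk}_{\mathcal F}(A)\le n\delta.
$$
The choice of $W$ does not depend on $\operatorname{rk}$, and $\operatorname{rk}\mapsto\operatorname{rk}_W(A)$ is evaluation at one fixed matrix over $R$. Thus $\operatorname{rk}\mapsto\operatorname{rk}_{\mathcal F}(A)$ is a uniform limit of continuous affine functions. ∎

## 4. Twisted crossed products of C\*-algebras

The argument in this section is Elek's [E], as in [JL]. The only change is to act on row vectors, which removes the cocycle computations.

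Let $t$ be a tracial state on a unital C\*-algebra, with GNS space $L^2(t)$. A $k\times l$ matrix $C$ over the algebra acts by right multiplication $L^2(t)^k\to L^2(t)^l$. Let $P_C$ and $Q_C$ be the orthogonal projections onto the closure of its image and onto its kernel. Write $e_j$ for the standard row vectors. The von Neumann rank of $C$ is

$$
\operatorname{rk}_t(C)=\sum_{j=1}^l\|P_Ce_j\|^2=k-\sum_{i=1}^k\|Q_Ce_i\|^2. \tag{7}
$$

The second equality is the standard rank–nullity formula given by polar decomposition. This agrees with the column convention of [JL], by the antiunitary $x\mapsto x^*$ and the identity $\operatorname{rk}_t(C^*)=\operatorname{rk}_t(C)$.

Let a discrete amenable group $\Gamma$ have a twisted action on a unital C\*-algebra $R$ that preserves a tracial state $t$. The algebraic twisted crossed product $S=\bigoplus_{s\in\Gamma}R\bar s$ is dense in the maximal twisted crossed product. Each $\bar s$ is unitary, and the canonical tracial state $\tau$ satisfies $\tau(\sum a_s\bar s)=t(a_e)$. Let $\mathcal F$ consist of the modules $W_F=\bigoplus_{s\in F}R\bar s$ for finite $F\subseteq\Gamma$.

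**Theorem C** ([JL, Theorem 1.3]). *For every $A\in M_{n,m}(S)$, we have $\operatorname{rk}_\tau(A)=(\operatorname{rk}_t)_{\mathcal F}(A)$.*

*Proof.* Choose a nonempty finite $K\subseteq\Gamma$ such that $W_K$ contains the entries of $A$. For nonempty finite $F\subseteq\Gamma$, let $B$ be the matrix of $A\colon W_F^n\to W_{FK}^m$ in the bases $\bar se_j$.

For $x=\sum a_s\bar s$ we have $\tau(xx^*)=\sum t(a_sa_s^*)$. Taking coordinates is therefore an $L^2$-isometry. It identifies $B$ with the restriction of $A$ to the closure of $W_F^n$. In particular, the closed image and the kernel of $B$ lie in those of $A$.

The projections $P_A$ and $Q_A$ commute with left multiplication by the unitaries $\bar s$. Hence (7) gives
$$
\operatorname{rk}_t(B)\le\sum_{s\in FK}\sum_{j=1}^m\|P_A(\bar se_j)\|^2=|FK|\operatorname{rk}_\tau(A),
$$
$$
n|F|-\operatorname{rk}_t(B)\le\sum_{s\in F}\sum_{i=1}^n\|Q_A(\bar se_i)\|^2=|F|\big(n-\operatorname{rk}_\tau(A)\big).
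$$
Thus $|F|\operatorname{rk}_\tau(A)\le\operatorname{rk}_t(B)\le|FK|\operatorname{rk}_\tau(A)$. Divide by $|F|$ and let $F$ become more and more right invariant. ∎
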